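\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the functional CLT for a random LCM]{A short proof of the functional central limit theorem for the least common multiple of a random set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Select each positive integer independently with probability $\theta\in(0,1)$, and write $L_n$ for the least common multiple of the selected integers up to $n$. Alsmeyer, Kabluchko and Marynych obtained a functional central limit theorem for $(\log L_{\lfloor nt\rfloor})_{t\in[0,1]}$ with the help of empirical process theory. We give a short proof of their theorem. Up to a uniformly small error, the centered process is a sum of random walks with geometrically decreasing variances. The limiting covariance can be read off from this sum, and tightness follows from Doob's inequality. The only analytic fact used about primes is the prime number theorem without remainder term.
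\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $\theta\in(0,1)$ and let $A$ be a random subset of $\N=\{1,2,\ldots\}$ such that the events $\{m\in A\}$, $m\in\N$, are independent and have probability $\theta$. Put $A_n:=A\cap[1,n]$ and let $L_n$ be the least common multiple of $A_n$, with $L_n:=1$ if $A_n$ is empty. Cilleruelo, Ru\'e, \v{S}arka and Zumalac\'arregui \cite[Thm.~1.1]{CRSZ} showed that
$$ \frac{\log L_n}{n}\ \overset{\P}{\to}\ \frac{\theta\log(1/\theta)}{1-\theta} $$
as $n\to\infty$. Alsmeyer, Kabluchko and Marynych \cite{AKM} strengthened this to almost sure convergence and, as their main result, found the Gaussian fluctuations of the process $t\mapsto\log L_{\lfloor nt\rfloor}$. More recently, Wang, Yang and Zhou proved functional large and moderate deviation principles and a law of the iterated logarithm \cite{WYZ1}, and extended the one-dimensional central limit theorem to a selection rule with memory \cite{WYZ2}.

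The aim of this note is to derive the main result of \cite{AKM}, in full, from the prime number theorem and the textbook tools by which one proves Donsker's theorem for a random walk with bounded steps.

\subsection{The functional central limit theorem}
Let
$$ \gamma_k\ :=\ \theta(1-\theta)^{k-1},\quad k\in\N,\qquad\text{and}\qquad g(z)\ :=\ \sum_{j\ge1}\frac{z^j(1-z^j)}{j(j+1)},\quad |z|<1. $$
The weights $\gamma_k$ are called $p_k$ in \cite{AKM}. For $n\ge2$, define
$$ Y_n(t)\ :=\ \frac{\log L_{\lfloor nt\rfloor}-\E\log L_{\lfloor nt\rfloor}}{\sqrt{n\log n}},\quad t\in[0,1]. $$

\begin{theorem}[{\cite[Thm.~1.1]{AKM}}]\label{thm:main}
There is a centered Gaussian process $(G(t))_{t\in[0,1]}$ with a.s.\ continuous paths and covariance
\begin{equation}\label{eq:cov}
\E[G(t)G(s)]\ =\ \sum_{k\ge1}\left(\frac tk\wedge\frac sk\right)\gamma_k\ -\ \sum_{k,l\ge1}\left(\frac tk\wedge\frac sl\right)\gamma_k\gamma_l,
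\end{equation}
and $Y_n$ converges weakly to $G$, as $n\to\infty$, in the Skorokhod space $D[0,1]$ with the $J_1$-topology. Moreover,
\begin{equation}\label{eq:var}
{\rm Var}[G(t)]\ =\ g(1-\theta)\,t.
\end{equation}
\end{theorem}

The idea of the proof is to sort the large primes $p$ according to the first $k$ for which $kp\in A$. For each fixed $k$, the centered contribution to $\log L_{\lfloor nt\rfloor}$ is a random walk indexed by the primes up to $nt/k$. The walks belonging to different $k$ are dependent, but they shrink so fast that the triangle inequality suffices to add them up. The limit has the same structure, as the next proposition shows. It is not needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:rep}
Let $B_1,B_2,\ldots$ be independent standard Brownian motions, and put $B:=\sum_{k\ge1}\sqrt{\gamma_k}\,B_k$ and $W_k:=\sqrt{\gamma_k}\,B_k-\gamma_kB$. Then
\begin{equation}\label{eq:rep}
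(G(t))_{t\in[0,1]}\ \overset{d}{=}\ \Bigg(\sum_{k\ge1}W_k(t/k)\Bigg)_{t\in[0,1]}.
\end{equation}
\end{proposition}

This is a variant of the representations in \cite[Prop.~1.2]{AKM}.

\subsection{Relation to earlier proofs}
Several ingredients below are known. The reduction to the primes $p>\sqrt n$, the independence of their contributions, the use of Lindeberg's theorem and the asymptotics of $\sum_{p\le x}\log^2p$ are all in \cite{AKM}. In \cite{WYZ1}, the error of the reduction is bounded deterministically by $O(\sqrt n)$, and each large prime is marked with the index of its first selected multiple. The rate function of that paper also involves a sum over the values $k$ of the mark, with time scaled by $1/k$. The passage from fourth moments on short intervals to tightness is classical, see \cite{Bil}.

Our contribution is to base the whole proof on the decomposition \eqref{eq:key} into random walks. This removes the two laborious parts of the argument in \cite{AKM}.

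The first is the covariance. In \cite{AKM}, the primes are grouped according to the pair $(\lfloor nt/p\rfloor,\lfloor ns/p\rfloor)$, the limit is found by truncation, and the resulting series is then rearranged into \eqref{eq:cov}. Here the covariance has the form \eqref{eq:cov} before the limit is taken, see \eqref{eq:cov_n}.

The second is tightness. In \cite{AKM}, it comes from Pollard's limit theorem for manageable triangular arrays \cite[Thm.~10.6]{Pol}, which rests on chaining. Checking its hypotheses takes further estimates of prime sums, one of which uses a remainder term in the prime number theorem. For moderate deviations, the corresponding step in \cite{WYZ1} relies on a separate local maximal estimate for weighted threshold processes. Here we compute one fourth moment and apply Doob's inequality. No functional limit theorem is invoked, not even Donsker's, and no result of \cite{AKM,CRSZ,WYZ1,WYZ2} is assumed.

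\section{Preliminaries}

The letters $p$ and $q$ are reserved for primes, and $\pi(x)$ is the number of primes up to $x$. We use the prime number theorem in the form $\pi(x)\sim x/\log x$ as $x\to\infty$. For a random variable $Z$ and a function $f$ on $[0,1]$, we write
$$ \|Z\|_4\ :=\ (\E Z^4)^{1/4}\quad\text{and}\quad w(f,\delta)\ :=\ \sup_{|t-s|\le\delta}|f(t)-f(s)|. $$
We need three standard facts from probability theory.

\vspace{.2cm}
(A) \emph{Lindeberg's theorem for bounded summands} (\cite[Thm.~3.4.10]{Dur} with the Cram\'er--Wold device). For each $n$, let $S_n$ be a finite sum of independent centered random vectors in $\R^d$ whose coordinates are bounded in absolute value by a constant $\varepsilon_n$. If $\varepsilon_n\to0$ and the covariance matrix of $S_n$ tends to $\Sigma$, then $S_n$ converges in distribution to the centered, possibly degenerate, normal law with covariance matrix $\Sigma$.

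\vspace{.2cm}
(B) \emph{Doob's inequality} (\cite[Thm.~4.4.4]{Dur}). The partial sums $S_1,\ldots,S_m$ of independent, centered and bounded random variables satisfy
$$ \Big\|\max_{i\le m}|S_i|\Big\|_4\ \le\ \tfrac43\,\|S_m\|_4. $$

(C) \emph{Convergence to a continuous limit} (\cite[Thms.~15.1 and 15.5]{Bil}). Let $X_n$ be random elements of $D[0,1]$ with $X_n(0)=0$ whose finite-dimensional distributions converge weakly. Suppose that
$$ \lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \P\{w(X_n,\delta)\ge\varepsilon\}\ =\ 0\quad\text{for all }\varepsilon>0. $$
Then there is a process with a.s.\ continuous paths which has the limiting finite-dimensional distributions, and $X_n$ converges weakly to it in the $J_1$-topology.

\section{Proof of Theorem \ref{thm:main}}

We discard the small primes in Step 1 and decompose what remains into random walks in Step 2. Steps 3 and 4 then verify the two hypotheses of (C).

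For $n\ge2$ and $t\in[0,1]$, put
\begin{equation}\label{eq:v_def}
a_{n,p}\ :=\ \frac{\log p}{\sqrt{n\log n}}\quad\text{and}\quad v_n(t)\ :=\ \sum_{\sqrt n<p\le nt}a_{n,p}^2.
\end{equation}
The prime number theorem gives (see Lemma \ref{lem:pnt} in the Appendix)
\begin{equation}\label{eq:v}
\lim_{n\to\infty}v_n(t)\ =\ t,\quad\text{and hence}\quad 0\ \le\ v_n(t)\ \le\ \sup_{m\ge2}v_m(1)\ <\ \infty.
\end{equation}

\vspace{.2cm}
{\sc Step 1.} Let $\eta_p:=\inf\{k\in\N:kp\in A\}$, so that $\P\{\eta_p=k\}=\gamma_k$. A prime power dividing $L_{\lfloor nt\rfloor}$ divides some element of $A_n$ and is therefore at most $n$. Thus each prime $p\le\sqrt n$ contributes at most $\log n$ to $\log L_{\lfloor nt\rfloor}$. A prime $p>\sqrt n$ contributes $\log p$ if $p\eta_p\le nt$, and nothing otherwise. Consequently,
$$ 0\ \le\ \log L_{\lfloor nt\rfloor}-\sum_{\sqrt n<p\le n}\1_{\{p\eta_p\le nt\}}\log p\ \le\ \pi(\sqrt n)\log n\ =\ O(\sqrt n). $$
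The expectation of this difference obeys the same bounds. So the process
\begin{equation}\label{eq:X}
X_n(t)\ :=\ \sum_{\sqrt n<p\le n}a_{n,p}\big(\1_{\{p\eta_p\le nt\}}-\P\{p\eta_p\le nt\}\big),\quad t\in[0,1],
\end{equation}
satisfies $\sup_t|Y_n(t)-X_n(t)|=O(1/\sqrt{\log n})$ with a nonrandom constant. As the Skorokhod distance is at most the uniform distance, it suffices to prove the theorem with $X_n$ in place of $Y_n$.

\vspace{.2cm}
{\sc Step 2.} Put $\xi_{p,k}:=\1_{\{\eta_p=k\}}-\gamma_k$. The bracket in \eqref{eq:X} equals $\sum_{k\le nt/p}\xi_{p,k}$. Interchanging the two finite sums, we get
\begin{equation}\label{eq:key}
X_n(t)\ =\ \sum_{k\ge1}W_{n,k}(t/k),\quad\text{where}\quad W_{n,k}(x)\ :=\ \sum_{\sqrt n<p\le nx}a_{n,p}\,\xi_{p,k}.
\end{equation}
Only pairs with $kp\le n$ occur here, and for these $\xi_{p,k}$ is determined by which multiples of $p$ lie in $A_n$. No positive integer up to $n$ is a multiple of two distinct primes exceeding $\sqrt n$. Hence the centered vectors
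\begin{equation}\label{eq:indep}
(\xi_{p,k})_{k\le n/p},\quad\sqrt n<p\le n,\quad\text{are independent}.
\end{equation}
Since the events $\{\eta_p=k\}$, $k\in\N$, are disjoint and $|\xi_{p,k}|\le1$, we also have
\begin{equation}\label{eq:mom}
\E[\xi_{p,k}\,\xi_{p,l}]\ =\ \gamma_k\1_{\{k=l\}}-\gamma_k\gamma_l\quad\text{and}\quad\E\xi_{p,k}^4\ \le\ \E\xi_{p,k}^2\ \le\ \gamma_k.
\end{equation}

\vspace{.2cm}
{\sc Step 3.} By \eqref{eq:key}--\eqref{eq:mom},
\begin{equation}\label{eq:cov_n}
\E[X_n(t)X_n(s)]\ =\ \sum_{k,l\ge1}\big(\gamma_k\1_{\{k=l\}}-\gamma_k\gamma_l\big)\,v_n\!\left(\frac tk\wedge\frac sl\right)
\end{equation}
for $s,t\in[0,1]$. The coefficients are absolutely summable, so \eqref{eq:v} and dominated convergence show that \eqref{eq:cov_n} tends to the right-hand side of \eqref{eq:cov}. The summands in \eqref{eq:X} are centered processes, independent by \eqref{eq:indep}, and bounded in absolute value by $\sqrt{(\log n)/n}\to0$. By (A), the finite-dimensional distributions of $X_n$ converge to the centered normal laws with covariance \eqref{eq:cov}.

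For \eqref{eq:var}, take $s=t$ in \eqref{eq:cov} and substitute $\frac1k\wedge\frac1l=\sum_{j\ge k\vee l}\frac1{j(j+1)}$. With $F_j:=\gamma_1+\dots+\gamma_j=1-(1-\theta)^j$, the result is
$$ t\sum_{j\ge1}\frac{F_j-F_j^2}{j(j+1)}\ =\ g(1-\theta)\,t. $$

\vspace{.2cm}
{\sc Step 4.} Fix $0\le s<t\le1$. For given $n$ and $k$, let $J$ be the set of primes $p>\sqrt n$ in $(ns/k,nt/k]$. By \eqref{eq:indep} and \eqref{eq:mom},
\begin{align*}
\E\Bigg(\sum_{p\in J}a_{n,p}\,\xi_{p,k}\Bigg)^{4}\ &=\ \sum_{p\in J}a_{n,p}^4\,\E\xi_{p,k}^4\ +\ 3\sum_{\substack{p,q\in J\\ p\ne q}}a_{n,p}^2a_{n,q}^2\,\E\xi_{p,k}^2\,\E\xi_{q,k}^2\\
&\le\ 3\gamma_k\Bigg(\sum_{p\in J}a_{n,p}^2\Bigg)^{2}\ =\ 3\gamma_k\big(v_n(t/k)-v_n(s/k)\big)^2.
\end{align*}
As $u$ increases from $s$ to $t$, the increment $W_{n,k}(u/k)-W_{n,k}(s/k)$ runs through the partial sums of $\sum_{p\in J}a_{n,p}\,\xi_{p,k}$, so (B) applies to it. Put
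$$ \Delta_n(s,t)\ :=\ \sup_{s\le u\le t}|X_n(u)-X_n(s)|. $$
From \eqref{eq:key}, the triangle inequality in $L^4$, and (B) with $\frac43\cdot3^{1/4}<2$, we obtain
\begin{align*}
\|\Delta_n(s,t)\|_4\ &\le\ \sum_{k\ge1}\Big\|\sup_{s\le u\le t}|W_{n,k}(u/k)-W_{n,k}(s/k)|\Big\|_4\\
&\le\ 2\sum_{k\ge1}\gamma_k^{1/4}\big(v_n(t/k)-v_n(s/k)\big)^{1/2}.
\end{align*}
The constant $C:=2\sum_{k\ge1}\gamma_k^{1/4}$ is finite, being the sum of a geometric series. Therefore \eqref{eq:v} and dominated convergence yield
\begin{equation}\label{eq:max}
\limsup_{n\to\infty}\|\Delta_n(s,t)\|_4\ \le\ C\sqrt{t-s}.
\end{equation}

Now let $r\in\N$. Two points of $[0,1]$ at distance at most $1/r$ lie in the same or in adjacent intervals $[\frac{j-1}r,\frac jr]$, whence $w(X_n,1/r)\le3\max_{1\le j\le r}\Delta_n(\frac{j-1}r,\frac jr)$. Markov's inequality and \eqref{eq:max} give, for every $\varepsilon>0$,
$$ \limsup_{n\to\infty}\P\{w(X_n,1/r)\ge\varepsilon\}\ \le\ \frac{3^4}{\varepsilon^4}\sum_{j=1}^{r}\limsup_{n\to\infty}\big\|\Delta_n\big(\tfrac{j-1}r,\tfrac jr\big)\big\|_4^4\ \le\ \frac{(3C)^4}{\varepsilon^4\,r}. $$
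This tends to $0$ as $r\to\infty$. Since $X_n(0)=0$, Step 3 and (C) now provide both the continuous Gaussian process $G$ and the weak convergence of $X_n$ to it.\qed

\section{Proof of Proposition \ref{prop:rep}}

Because $\sum_k\sqrt{\gamma_k}<\infty$, the expected suprema over $[0,1]$ of the absolute values of the terms are summable, both in the series for $B$ and in the series in \eqref{eq:rep}. So both series converge uniformly a.s.\ and define continuous centered Gaussian processes. For the same reason they converge in $L^2$ at each fixed time. We have $\E[B(x)B(y)]=x\wedge y$ and $\E[B_k(x)B(y)]=\sqrt{\gamma_k}\,(x\wedge y)$, and thus
$$ \E[W_k(x)W_l(y)]\ =\ \big(\gamma_k\1_{\{k=l\}}-\gamma_k\gamma_l\big)(x\wedge y). $$
Taking $x=t/k$ and $y=s/l$ and summing over $k$ and $l$, we arrive at \eqref{eq:cov}.\qed

\section{Appendix}

We include the proof of the one sum over primes that was needed.

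\begin{lemma}\label{lem:pnt}
The functions $v_n$ in \eqref{eq:v_def} satisfy $\lim_{n\to\infty}v_n(t)=t$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. If $0<\varepsilon<t$ and $n$ is so large that $n\varepsilon\ge\sqrt n$, then
$$ \big(\pi(nt)-\pi(n\varepsilon)\big)\,\frac{\log^2(n\varepsilon)}{n\log n}\ \le\ v_n(t)\ \le\ \pi(nt)\,\frac{\log n}{n}. $$
By the prime number theorem, the two bounds tend to $t-\varepsilon$ and $t$, respectively. Now let $\varepsilon\downarrow0$.
\end{proof}

\end{document}
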